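\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{\large \(p\)-SATURATIONS OF WELTER'S GAME \\ AND COMMUTING HOOK REMOVALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Irie's theorem on \(p\)-saturations of Welter's game, for every integer \(p \ge 2\).
The theorem expresses the Sprague-Grundy number \(\sg(\lambda)\) of a partition \(\lambda\) in terms of its hook lengths,
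and states that \(\lambda\) contains a partition \(\mu\) with \(\size{\mu} = \sg(\mu) = \sg(\lambda)\).
Our proof rests on the fact that signed removal of hooks commutes with removal of boxes.
This allows us to lift a subpartition of a core of \(\lambda\) to a subpartition of \(\lambda\), and the theorem follows by induction.
\end{abstract}

\section{Introduction}

\subsection{Welter's game}
A \emph{position} in Welter's game is a tuple \(X = (x^1, \ldots, x^m)\) of distinct non-negative integers,
thought of as the squares occupied by \(m\) coins.
Two players take turns lowering one coin to an unoccupied square, and whoever has no move loses.
When the numbering of the coins is irrelevant, we treat \(X\) as a set.
If \(x^1 > \cdots > x^m\), then \(X\) encodes the partition
\[
 \lambda(X) = (x^1 - m + 1,\ x^2 - m + 2,\ \ldots,\ x^m).
\]

Welter \cite{welter} and Sato \cite{sato} determine the Sprague-Grundy function of this game by binary addition without carry,
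and Sato writes the answer in terms of the hook lengths of \(\lambda(X)\).
Irie \cite{irie} extends their formula to an arbitrary base \(p\) and connects it with the representations of symmetric groups.
Our aim is a short proof of Irie's theorem.

\subsection{\(p\)-Saturations}
Fix an integer \(p \ge 2\), not necessarily prime.
For \(x \in \ZZ\), let \(\ord(x)\) be the largest \(L\) with \(p^L \mid x\), where \(\ord(0) = \infty\).
Following \cite{irie}, we let \(\cW^m_{p,k}\) be the game on the positions with \(m\) coins in which
\(Y = (y^1, \ldots, y^m)\) is an option of \(X\) when \(Y\) differs from \(X\) in at least one and fewer than \(k\) coordinates,
\(y^i \le x^i\) for all \(i\), and
\begin{equation}\label{eq:move}
 \ord\Bigl(\sum_{i} (x^i - y^i)\Bigr) = \min_i\, \ord(x^i - y^i).
\end{equation}
Thus \(k = 2\) gives Welter's game, while \(k = m + 1\) puts no bound on the number of coins moved.
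A \emph{\(p\)-saturation} of Welter's game is a game \(\cW^m_{p,k}\) whose Sprague-Grundy function coincides with that of \(\cW^m_{p,m+1}\).
We denote this function by \(\sg\).

\subsection{Main results}
For a positive integer \(q\), let \(w_q(X)\) be the number of hooks of \(\lambda(X)\) whose length is divisible by \(q\), and put
\[
 \psi(X) = \sum_{L \ge 0} \bigl(w_{p^L}(X) \bmod p\bigr)\, p^L .
\]
We write \(\oplus\) and \(\ominus\) for digitwise addition and subtraction modulo \(p\) in base \(p\).
For \(x \neq 0\), let \(N_p(x) = x \ominus (x - 1) = 1 + p + \cdots + p^{\ord(x)}\).

\begin{thm}[Irie \cite{irie}]\label{thm:main}
Every position \(X = (x^1, \ldots, x^m)\) in a \(p\)-saturation of Welter's game satisfies
\begin{equation}\label{eq:main}
 \sg(X) = \psi(X)
 = x^1 \oplus \cdots \oplus x^m \ominus \Bigl(\bigoplus_{i < j} N_p(x^i - x^j)\Bigr)
 = \bigoplus_{H} N_p(\size{H}),
\end{equation}
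where \(H\) runs over the hooks of \(\lambda(X)\).
Moreover, \(\size{\lambda(Y)} = \sg(Y) = \sg(X)\) for some position \(Y\) with \(\lambda(Y) \subset \lambda(X)\).
\end{thm}

Let \(\rho^X\) denote the irreducible representation of \(\Sym(\size{\lambda(X)})\) labelled by \(\lambda(X)\).

\begin{cor}[Irie \cite{irie}]\label{cor:main}
Let \(p\) be a prime and \(X\) a position.
\begin{enumerate}
\item[\textnormal{(1)}] We have \(p \nmid \deg \rho^X\) exactly when \(\sg(X) = \size{\lambda(X)}\).
\item[\textnormal{(2)}] Some irreducible component of the restriction of \(\rho^X\) to \(\Sym(\sg(X))\) has degree prime to \(p\).
\end{enumerate}
\end{cor}

The proof in \cite{irie} follows the \(p\)-core tower along carefully chosen sequences of moves,
using \(p^H\)-options, peak digits, and the rerouting of congruent paths.
The sequel \cite{irie-calm} treats sums of games and takes Theorem \ref{thm:main} as input.
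We know of no other proof.
Here all of this machinery is replaced by two lemmas.
The main one, Lemma \ref{lem:lift}, lifts a subpartition of a core.
It holds because two linear operators commute, so no sequence of moves has to be constructed.

Several ingredients come from earlier work.
The two lemmas of Section \ref{sec:sat}, and their use in finding options, are adapted from \cite[Sections 3 and 4]{irie}; see also \cite{irie-calm}.
Lemma \ref{lem:box} is a much easier special case of Irie's construction of \(p^0\)-options.
Our operators are those of the Murnaghan-Nakayama rule,
and the absence of cancellation among hooks of a single length is classical \cite[Section 2.7]{jk}.
Malle, Navarro, and Olsson \cite{mno} use it to recognize characters of degree prime to \(p\) by a nonzero value (see also \cite{morotti}),
and this idea suggested our argument.
The closest statement to Lemma \ref{lem:lift} that we know is due to Giannelli, Law, and Martin \cite[Section 3]{glm},
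who lift the removal of a single box when the characters involved have degree prime to \(p\).

\subsection{Organization}
Section \ref{sec:pre} fixes notation and collects elementary facts on cores and quotients.
Section \ref{sec:sat} contains two observations on base-\(p\) digits.
Section \ref{sec:proof} derives the main results from Lemmas \ref{lem:lift} and \ref{lem:box}, which we prove in Section \ref{sec:lemmas}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let \(\NN = \{0, 1, 2, \ldots\}\). The \(L\)th base-\(p\) digit of \(x \in \NN\) is written \(x_L\).
We count \(1\) among the powers of \(p\).
For positions with the same number of coins, \(Y \le X\) means \(\lambda(Y) \subset \lambda(X)\).
Equivalently, the coins of \(Y\) can be numbered so that \(y^i \le x^i\) for all \(i\).
The \emph{terminal position} is \(\{0, 1, \ldots, m - 1\}\); it encodes the empty partition.

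\subsection{Games}
From now on, options are taken in \(\cW^m_{p,m+1}\).
The number \(\sg(X)\) is the least element of \(\NN\) that is not of the form \(\sg(Y)\) for an option \(Y\) of \(X\).
By induction, the equality \(\sg = \psi\) therefore amounts to the following two statements for all \(X\).
\begin{description}
\item[\textnormal{(SG1)}] No option \(Y\) of \(X\) has \(\psi(Y) = \psi(X)\).
\item[\textnormal{(SG2)}] If \(0 \le h < \psi(X)\), then some option \(Y\) of \(X\) has \(\psi(Y) = h\).
\end{description}

\subsection{Cores and quotients}
We use the standard description of hooks \cite[Section 2.7]{jk}:
the hooks of \(\lambda(X)\) correspond bijectively to the pairs \((x, y)\) with \(x \in X\), \(y \in \NN \setminus X\), and \(y < x\),
and the length of such a hook is \(x - y\).
Counting all squares below a coin in its residue class modulo \(d\), and discarding the occupied ones, we get
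\begin{equation}\label{eq:count}
 w_d(X) = \sum_i \fl{x^i/d} - \#\{(i, j) : i < j,\ x^i \equiv x^j \ (\mathrm{mod}\ d)\}.
\end{equation}
The last term depends only on the residues of the coins. Hence
\begin{equation}\label{eq:diff}
 w_d(X) - w_d(Y) = \frac{1}{d} \sum_i (x^i - y^i) \quad \text{if } x^i \equiv y^i \ (\mathrm{mod}\ d) \text{ for all } i.
\end{equation}

A \emph{\(q\)-step} lowers one coin by exactly \(q\), to an unoccupied square.
A \(1\)-step is the removal of a box, and \(w_1(X) = \size{\lambda(X)}\).
If \(j\) successive \(q\)-steps lead from \(X\) to \(Z\), then (\ref{eq:diff}) gives
\begin{equation}\label{eq:steps}
 w_d(X) = w_d(Z) + jq/d \quad \text{for every divisor } d \text{ of } q.
\end{equation}
A \(q\)-step is available precisely when \(w_q(X) > 0\), so every maximal sequence of \(q\)-steps has length \(w_q(X)\).
All these sequences end in the same position, the \emph{\(q\)-core} of \(X\),
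in which the coins of each class modulo \(q\) fill the lowest squares of that class.
Taking \(d = 1\) in (\ref{eq:steps}), we see that
\begin{equation}\label{eq:bound}
 w_q(X) \le \fl{\size{\lambda(X)}/q}.
\end{equation}

The \emph{\(q\)-quotient} of \(X\) consists of the positions \(X_r = \{u \in \NN : qu + r \in X\}\) for \(0 \le r < q\).
The description of hooks shows that
\begin{equation}\label{eq:quot}
 w_{qd}(X) = \sum_{r} w_d(X_r).
\end{equation}
In particular, if \(q\) is a power of \(p\), then
\begin{equation}\label{eq:psiquot}
 \fl{\psi(X)/q} = \bigoplus_{r} \psi(X_r).
\end{equation}

\section{\(p\)-Saturations}\label{sec:sat}

\subsection{Nim sums}
We need the base-\(p\) form of the usual strategy for Nim.

\begin{lem}\label{lem:nim}
Let \(a^0, \ldots, a^{q-1} \in \NN\) and \(0 \le h < \bigoplus_r a^r\).
Then \(h = \bigoplus_r b^r\) for some integers \(b^r\) with \(0 \le b^r \le a^r\).
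\end{lem}

\begin{proof}
Let \(L\) be the highest place at which \(h\) and \(\bigoplus_r a^r\) differ. Then \(h_L < \sum_r a^r_L\).
Decrease the digits \(a^r_L\) until their ordinary sum is \(h_L\).
At least one of the numbers has now lost in place \(L\), so it stays below its original value however we change its lower digits.
Choose these digits so that the digitwise sum becomes \(h\).
\end{proof}

\subsection{The function \(\psi\)}
The last three expressions in (\ref{eq:main}) are equal, because the \(L\)th digit of each is \(w_{p^L}(X)\) modulo \(p\).
Indeed, the \(L\)th digit of \(N_p(x)\) is \(1\) if \(p^L \mid x\) and \(0\) otherwise.
This settles the sum over hooks, and the middle expression follows from (\ref{eq:count}) since \(x_L \equiv \fl{x/p^L} \pmod p\).

The next lemma links \(\psi\) to the rule (\ref{eq:move}).

\begin{lem}\label{lem:cong}
Let \(q = p^N\), and let \(X\) and \(Y\) be positions with \(x^i \equiv y^i \pmod q\) for all \(i\). Then
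\[
 \psi(X) - \psi(Y) \equiv \sum_i (x^i - y^i) \pmod{pq}.
\]
\end{lem}

\begin{proof}
Let \(S\) be the sum on the right, a multiple of \(q\).
By (\ref{eq:diff}), \(w_{p^L}(X) - w_{p^L}(Y) = S/p^L\) for \(L \le N\).
Thus the digits of \(\psi(X)\) and \(\psi(Y)\) agree below place \(N\), and differ by \(S/q\) modulo \(p\) in place \(N\).
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Sprague-Grundy numbers}
We call a position \(X\) \emph{full} if \(w_d(X) = \fl{\size{\lambda(X)}/d}\) for every power \(d\) of \(p\).
A full position clearly has \(\psi(X) = \size{\lambda(X)}\).
The main results follow from the next proposition, which is proved in Subsection \ref{sub:full}.

\begin{prop}\label{prop:full}
If \(X\) is a position and \(0 \le h \le \psi(X)\), then there is a full position \(Y \le X\) with \(\size{\lambda(Y)} = h\).
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
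Let \(Y\) be an option of \(X\), and let \(N\) be the common value of the two sides of (\ref{eq:move}).
By Lemma \ref{lem:cong}, \(\psi(X) - \psi(Y) \not\equiv 0 \pmod{p^{N+1}}\). This proves (SG1).

For (SG2), let \(0 \le h < \psi(X)\), \(N = \ord(\psi(X) - h)\), and \(q = p^N\).
Let \((X_r)\) be the \(q\)-quotient of \(X\).
Since \(h \equiv \psi(X) \pmod q\), it follows from (\ref{eq:psiquot}) that \(\fl{h/q} < \bigoplus_r \psi(X_r)\).
Lemma \ref{lem:nim} and Proposition \ref{prop:full} give positions \(Y_r \le X_r\) with \(\bigoplus_r \psi(Y_r) = \fl{h/q}\).
Let \(Y\) be the position with \(q\)-quotient \((Y_r)\), numbered so that \(y^i \le x^i\) and \(y^i \equiv x^i \pmod q\).
Then \(\fl{\psi(Y)/q} = \fl{h/q}\) by (\ref{eq:psiquot}), and \(\psi(Y) \equiv \psi(X) \equiv h \pmod q\) by Lemma \ref{lem:cong}.
Hence \(\psi(Y) = h\).
The same lemma now shows that \(\sum_i (x^i - y^i)\) has order exactly \(N\).
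Every summand has order at least \(N\), so (\ref{eq:move}) holds and \(Y\) is an option of \(X\).

Therefore \(\sg = \psi\). The last assertion of the theorem is Proposition \ref{prop:full} with \(h = \psi(X)\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let \(n = \size{\lambda(X)}\). The hook-length formula \(\deg \rho^X = n!/\prod_H \size{H}\) gives
\[
 \ord(\deg \rho^X) = \sum_{L \ge 1} \bigl(\fl{n/p^L} - w_{p^L}(X)\bigr).
\]
By (\ref{eq:bound}), \(p \nmid \deg \rho^X\) if and only if \(X\) is full; this is Macdonald's criterion \cite{macdonald}.
If \(X\) is full, then \(\sg(X) = n\). The converse is Proposition \ref{prop:full} with \(h = n\), so (1) holds.
For (2), take a full \(Y \le X\) with \(\size{\lambda(Y)} = \sg(X)\).
By the branching rule, \(\rho^Y\) is a component of the restriction of \(\rho^X\), because \(\lambda(Y) \subset \lambda(X)\).
\end{proof}

\subsection{Full positions}\label{sub:full}
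We build full positions with two lemmas, whose proofs are given in Section \ref{sec:lemmas}.
The first lets us keep the leading digit of \(\psi(X)\), and the second lets us borrow from it.

\begin{lem}\label{lem:lift}
Let \(C\) be the \(q\)-core of a position \(X\), let \(Z \le C\), and let \(0 \le j \le w_q(X)\).
Then there is a position \(Y \le X\) from which \(Z\) can be reached by exactly \(j\) \(q\)-steps.
\end{lem}

\begin{lem}\label{lem:box}
Let \(q\) be a power of \(p\), and let \(a\) be a positive integer not divisible by \(p\).
Suppose that the terminal position can be reached from \(Y\) by exactly \(a\) \(q\)-steps.
Then there is a position \(Y' \le Y\) with \(w_d(Y') = aq/d - 1\) for every power \(d \le q\) of \(p\).
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:full}]
We use induction on \(\size{\lambda(X)}\). If \(X\) is terminal, take \(Y = X\).
Otherwise, let \(q\) be the largest power of \(p\) with \(w_q(X) > 0\), let \(a = w_q(X) \bmod p\), and let \(C\) be the \(q\)-core of \(X\).
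Then \(\size{\lambda(C)} < \size{\lambda(X)}\).
Below, \(d\) ranges over the powers of \(p\).
We have \(w_d(C) = 0\) for \(d \ge q\), and \(w_d(C) \equiv w_d(X) \pmod p\) for \(d < q\) by (\ref{eq:steps}). Thus
\[
 \psi(X) = aq + \psi(C) < pq .
\]
By (\ref{eq:bound}), a position with fewer than \(pq\) boxes is full as soon as the defining equality holds for \(d \le q\).

\medskip\noindent
\textbf{Case 1: \(h \ge aq\).}
By induction, there is a full \(Z \le C\) with \(\size{\lambda(Z)} = h - aq\).
Lemma \ref{lem:lift} gives \(Y \le X\) from which \(Z\) is reached by \(a\) \(q\)-steps.
By (\ref{eq:steps}),
\[
 w_d(Y) = \fl{(h - aq)/d} + aq/d = \fl{h/d} \quad \text{for } d \le q.
\]
Hence \(\size{\lambda(Y)} = h\), and \(Y\) is full.

\medskip\noindent
\textbf{Case 2: \(h < aq\).}
Here \(0 < a < p\).
Apply Lemma \ref{lem:lift} with \(Z\) terminal and \(j = a\), and then apply Lemma \ref{lem:box}.
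We obtain \(Y' \le X\) with
\[
 w_d(Y') = aq/d - 1 = \fl{(aq - 1)/d} \quad \text{for } d \le q.
\]
So \(Y'\) is full, and \(h \le aq - 1 = \psi(Y') = \size{\lambda(Y')} < \size{\lambda(X)}\).
The induction hypothesis for \(Y'\) yields the required position.
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:lift}}
Let \(V\) be a rational vector space with basis \(v_0, v_1, \ldots\), and put \(v_x = 0\) for \(x < 0\).
For \(A = (a^1, \ldots, a^m) \in \ZZ^m\), let
\[
 [A] = v_{a^1} \wedge \cdots \wedge v_{a^m} \in {\textstyle\bigwedge^m} V.
\]
This vector is nonzero exactly when \(A\) is a position, and renumbering the coins changes it at most by a sign.
The positions, with one numbering chosen for each, form a basis of \(\bigwedge^m V\).
We say that a position \emph{occurs} in a vector if its coefficient is nonzero.

For \(t \ge 1\), extend the linear map \(v_x \mapsto v_{x - t}\) to a derivation \(D_t\) of the exterior algebra.
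With \(e_1, \ldots, e_m\) the unit vectors of \(\ZZ^m\), we have
\[
 D_t [A] = \sum_{i} [A - t e_i], \qquad D_s D_t [A] = \sum_{i, i'} [A - t e_i - s e_{i'}].
\]
The second formula shows that \(D_s D_t = D_t D_s\).

\medskip\noindent
\textbf{Claim.} A position \(B\) occurs in \(D_t^k [A]\) if and only if it can be reached from the position \(A\) by exactly \(k\) \(t\)-steps.

\medskip
The nonzero terms of \(D_t[A]\) are the \(t\)-steps from \(A\).
So \(D_t^k[A]\) is the sum, over all sequences of \(k\) \(t\)-steps from \(A\), of the bracket of the final tuple.
A \(t\)-step keeps each coin in its class modulo \(t\) and preserves the order of the coins within that class.
Two sequences that end in the same set therefore end in the same tuple, and no terms cancel. This proves the claim.

Now let \(w = w_q(X)\) and \(k = \size{\lambda(C)} - \size{\lambda(Z)}\).
By the claim, \(D_q^w [X]\) is a nonzero multiple of \([C]\).
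Since \(Z\) is obtained from \(C\) by removing \(k\) boxes, the claim also shows that \(Z\) occurs in \(D_1^k [C]\).
Hence \(Z\) occurs in
\[
 D_1^k D_q^w [X] = D_q^j \bigl( D_q^{w - j} D_1^k [X] \bigr).
\]
By linearity, \(Z\) occurs in \(D_q^j [Y]\) for some \(Y\) that occurs in \(D_q^{w - j} D_1^k [X]\).
This \(Y\) arises from \(X\) by lowering coins, so \(Y \le X\).
By the claim, \(Z\) is reached from \(Y\) by \(j\) \(q\)-steps. \qed

\begin{rem}
It matters that we descend all the way to the core.
One \(2\)-step takes the partition \((2, 2)\) to \((2)\), which contains \((1)\).
However, the only partition of \(3\) inside \((2, 2)\) is \((2, 1)\), and it admits no \(2\)-step.
Here \(D_2[X]\) has two terms, and their images under \(D_1\) cancel.
\end{rem}

\subsection{Proof of Lemma \ref{lem:box}}
If \(q = 1\), remove any box. Suppose that \(q \ge p\).
The lemma concerns only partitions, and replacing \(Y\) by \(\{0\} \cup \{y + 1 : y \in Y\}\) does not change \(\lambda(Y)\).
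So we may assume that \(q\) divides the number \(m\) of coins.
For each divisor \(d\) of \(q\), the terminal position then has \(m/d\) coins in every class modulo \(d\), and hence so does \(Y\).
Also, \(w_d(Y) = aq/d\) by (\ref{eq:steps}).

Let \(Y_0, \ldots, Y_{p-1}\) be the \(p\)-quotient of \(Y\).
By (\ref{eq:quot}), \(\sum_r w_{q/p}(Y_r) = a\).
Since \(p \nmid a\), the sets \(Y_r\) are not all equal, so \(Y_r \neq Y_{r-1}\) for some \(r\) with \(1 \le r \le p - 1\).
Both sets have \(m/p\) elements, and therefore there is some \(u \in Y_r \setminus Y_{r-1}\).
Put \(y = pu + r\). Then \(y \in Y\), \(y - 1 \notin Y\), and \(p \nmid y\).

Let \(Y'\) be obtained by moving the coin on \(y\) to \(y - 1\). Then \(Y' \le Y\) and \(w_1(Y') = aq - 1\).
Let \(d\) be a power of \(p\) with \(1 < d \le q\).
The sum in (\ref{eq:count}) is unchanged by this move, since \(d \nmid y\).
The moved coin was congruent modulo \(d\) to \(m/d - 1\) other coins, and it is now congruent to \(m/d\) of them.
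Thus \(w_d(Y') = w_d(Y) - 1 = aq/d - 1\). \qed

\end{document}
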